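\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}[THM]{Claim}
\newtheorem{CON}[THM]{Conjecture}
\DeclareMathOperator{\df}{def}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\title{The Average Degree Conjecture for Graphs of Linear Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
In 1968, Vizing conjectured that every edge-chromatic critical graph with $n$ vertices and maximum degree $\Delta$ has average degree at least $\Delta-1+\frac3n$. For large $\Delta$, the known cases come from recent work on the Overfull Conjecture and require $\Delta>\frac n5$. We prove Vizing's conjecture for every linear maximum degree: for each $\ve>0$, it holds for all sufficiently large critical graphs with $\Delta\ge\ve n$. No minimum degree condition is imposed. Critical graphs in this range need not be overfull, and the proof does not classify them. As a consequence, we confirm for the same range of simple graphs Goldberg's conjecture that density at most $\Delta-1$ forces chromatic index $\Delta$.

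\section{Introduction}

Graphs are finite and simple; a multigraph may have parallel edges but no loops. We write $\Delta(G)$ for the maximum degree of $G$, $e(G)$ for its number of edges, and $\chi'(G)$ for its chromatic index. By Vizing's theorem, a graph is either of \emph{class 1}, with $\chi'(G)=\Delta(G)$, or of \emph{class 2}, with $\chi'(G)=\Delta(G)+1$. A class 2 graph $G$ is \emph{edge-chromatic critical}, or simply \emph{critical}, if each of its proper subgraphs has an edge $\Delta(G)$-coloring. A subgraph $H$ is \emph{$\Delta(G)$-overfull} if $e(H)>\Delta(G)\lfloor\frac12|V(H)|\rfloor$, and such a subgraph forces $G$ to be of class 2.

The Overfull Conjecture of Chetwynd and Hilton~\cite{CH} says that there is no other obstruction in an $n$-vertex graph with $\Delta(G)>\frac n3$. For large $n$, it was proved by Shan~\cite{Shan} when $\Delta(G)\ge\frac{13}{14}n$, by Chen, McDonald and Shan~\cite{CMS} when $\Delta(G)\ge\frac12(1+\ve)n$, and in full by Chen, Folz and Shan~\cite{CFS}. The last paper shows that the overfull criterion holds down to $\Delta(G)\ge2\lfloor\frac{n-1}8\rfloor$ and fails below this bound.

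One of the main applications of these results is to the following conjecture of Vizing~\cite{Vizing}.

\begin{CON}[Average Degree Conjecture]\label{con}
Every critical graph $G$ on $n$ vertices has average degree at least $\Delta(G)-1+\frac3n$.
\end{CON}

Equality holds for overfull critical graphs with $\Delta(G)=n-1$. The conjecture is known when $\Delta(G)\le6$; see~\cite{SSTF,Shan}. In general, Woodall~\cite{Woodall} proved the lower bound $\frac23(\Delta(G)+1)$, and Cao and Chen~\cite{CC} proved the lower bound $(1-o(1))\Delta(G)$. Shan~\cite{Shan} deduced the conjecture for large graphs with $\Delta(G)\ge\frac{13}{14}n$. The work of Chen, Folz and Shan extends this to $\Delta(G)\ge n/(5-c)$ for each fixed $0<c<1$; see also the account in~\cite{Two}. We prove it for every linear maximum degree.

\begin{THM}\label{thm:1}
For every $\ve>0$ there exists $n_0\in\mathbb N$ such that every critical graph $G$ on $n\ge n_0$ vertices with $\Delta(G)\ge\ve n$ has average degree at least $\Delta(G)-1+\frac3n$.
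\end{THM}

The \emph{density} $\Gamma(G)$ is the maximum of $2e(H)/(|V(H)|-1)$ over the subgraphs $H$ of odd order at least three. Thus $G$ has a $\Delta(G)$-overfull subgraph exactly when $\Gamma(G)>\Delta(G)$. Goldberg conjectured that $\chi'(G)=\Delta(G)$ for every multigraph with $\Gamma(G)\le\Delta(G)-1$; see~\cite{Goldberg,SSTF}. Theorem~\ref{thm:1} gives this substitute for the overfull criterion in all large graphs of linear maximum degree.

\begin{THM}\label{thm:2}
For every $\ve>0$ there exists $n_1\in\mathbb N$ such that every graph $G$ on $n\ge n_1$ vertices with $\Delta(G)\ge\ve n$ and $\Gamma(G)\le\Delta(G)-1$ is of class 1.
\end{THM}

\begin{proof}
Otherwise $G$ has a critical subgraph $H$ with maximum degree $\Delta=\Delta(G)$ and order $m$, where $\ve n<m\le n$. By Theorem~\ref{thm:1}, $2e(H)\ge(\Delta-1)m+3$. If $m$ is odd, this gives $\Gamma(G)>\Delta-1$. If $m$ is even, then $2e(H-v)\ge(\Delta-1)(m-2)+1$ for any vertex $v$, with the same conclusion.
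\end{proof}

We outline the proof of Theorem~\ref{thm:1}. Let $\Delta=\Delta(G)$, let $\df(v)=\Delta-d(v)$ be the \emph{deficiency} of $v$, and let $\df(G)=\sum_v\df(v)$. We must show that $\df(G)\le n-3$.
\begin{enumerate}[(1)]
\item Almost all vertices lie in a bounded number of dense pieces, which we call hubs. A theorem from~\cite{CFS} allows us to reconnect the edges of a hub freely. Hence Kempe chains that meet the same hub can be cut and rejoined.
\item The vertices of degree well above $\Delta/2$ contribute at most about $\Delta$ to the deficiency of any one hub.
\item A vertex of small degree has deficiency close to $\Delta$, but it may have only two edges. We show that, apart from cases in which there is spare capacity, such a vertex has a strict majority at some hub, in a suitable weighted sense. Its deficiency is charged to that hub. This is the main part of the proof.
\item The theorem follows unless all hubs are nearly complete graphs. In that case each hub is charged at most $\Delta-2$, and a tree-packing argument shows that $G$ has enough vertices.
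\end{enumerate}
The method needs a bounded number of hubs, and we do not settle Conjecture~\ref{con} when $\Delta(G)=o(n)$.

Section~2 contains the notation and the preliminary results. Theorem~\ref{thm:1} is proved in Section~3.

\section{Notation and preliminaries}

We write $d(v,X)$ for the number of neighbors of $v$ in $X$. Colors are taken from $\{1,\dots,\Delta\}$. A vertex \emph{misses} a color if none of its edges has that color. An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the colors $\alpha$ and $\beta$, and to \emph{flip} it is to interchange these colors on it. The notation $a\ll b$ means that $a$ is sufficiently small as a function of $b$.

\subsection{Results on dense graphs}

\begin{THM}[\cite{CC}]\label{thm:CC}
For every $\zeta>0$, every critical graph with sufficiently large maximum degree $\Delta$ has average degree at least $(1-\zeta)\Delta$.
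\end{THM}

\begin{THM}[\cite{CFS}]\label{thm:CFS}
Every critical graph $G$ of sufficiently large order $n$ with $\Delta(G)\ge\frac n4$ satisfies $\df(G)=\Delta(G)-2$.
\end{THM}

Let $b>0$ and let $L\ge3$ be odd. An \emph{ordinary $(b,L)$-graph} is a graph of order $m$ in which any two vertices, possibly equal, are joined by at least $bm^{L-1}$ walks of length $L$. A \emph{bipartite $(b,L)$-graph} is a bipartite graph, with larger side of size $m$, in which this holds for any two vertices on opposite sides. The next result is the palette theorem of Chen, Folz and Shan.

\begin{THM}[{\cite[Theorem 2.3]{CFS}}]\label{thm:palette}
Given $b$ and $L$, there are $\eta_0>0$ and $m_0$ with the following property. Let $H$ be a $(b,L)$-graph with $m\ge m_0$. For each vertex $v$, let $\mathcal P(v)\subseteq\{1,\dots,\Delta\}$ satisfy $|\mathcal P(v)|=d_H(v)\ge\Delta-\eta_0m$. Suppose that each color is absent from at most $\eta_0m$ of these sets. Suppose also that each color belongs to an even number of them in the ordinary case, and to equally many on the two sides in the bipartite case. Then $H$ has an edge coloring in which the set of colors at each vertex $v$ is $\mathcal P(v)$.
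\end{THM}

The following partition is closely related to the robust partitions of~\cite{KLOS}. It is proved in~\cite[Lemma 2.1]{CFS} for $n\le5\Delta+8$, and we follow that proof.

\begin{LEM}\label{lem:partition}
For every $\ve>0$ and every positive function $f(b,L)$, there are $\zeta>0$ and a finite list of triples $(b,L,\eta)$ with $0<\eta\le f(b,L)$ such that the following holds. Let $G$ be an $n$-vertex graph with maximum degree $\Delta\ge\ve n$ and $\df(G)\le\zeta n^2$. Then, for one of the triples, $G$ has vertex-disjoint $(b,L)$-subgraphs of minimum degree at least $(1-\eta)\Delta$ that cover all but at most $\eta\Delta$ vertices.
\end{LEM}

\begin{proof}
Choose $\zeta=a_0\ll a_1\ll\dots\ll a_J\ll\ve$, where $J=\lceil4/\ve\rceil+1$. Let $D$ be the bipartite double cover of $G$. We construct a partition of $V(D)$ that is invariant under the natural involution of $D$, starting with one part. Suppose that $j$ refinements have been made. If some part has a cut with fewer than $a_{j+1}n^2$ edges and at least $\Delta/8$ vertices on each side, we refine by this cut and its image.

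After $j$ refinements, call a vertex \emph{bad} if it has fewer than $\Delta-sn$ neighbors in its part, where $s=3\sqrt{a_j}$. The total loss of degree is at most $9a_jn^2$, so at most $sn<\Delta/8$ vertices are bad. Thus any $\Delta/8$ vertices meet a part of size at least $\Delta/2$. Each refinement therefore increases the number of such parts, and the process stops with $j<J$.

Delete the bad vertices, and put $a=a_{j+1}$ and $g=a/16$. Each remaining part has minimum degree at least $\Delta-2sn$. Let $A,B$ be its sides, let $S\subseteq A$ have at least $\Delta/8$ vertices, and let $T$ consist of the vertices of $B$ with at least $gn$ neighbors in $S$. If $|A\setminus S|<\Delta/8$, then $T=B$. Otherwise the cut at $S\cup T$ gives
\[
\tfrac12an^2\le e(T,A\setminus S)+e(S,B\setminus T)\le\Delta(|T|-|S|)+2sn^2+2gn^2,
\]
so $|T|\ge|S|+an/4$. Iterate this, starting with the neighborhood of a vertex. For an odd $L\ge4/a+5$, any two vertices on opposite sides are then joined by at least $(gn)^{L-1}$ walks of length $L$. A part fixed by the involution projects to an ordinary $(b,L)$-graph, where $b=g^{L-1}$. Two parts interchanged by it project to a bipartite one. Take $\eta=2s/\ve$.
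\end{proof}

We also need a standard consequence of the tree-packing theorem of Nash-Williams and Tutte~\cite{NW,Tutte}. It follows by applying that theorem to a minimal set $X$ with $|X|\ge2$ that spans at least $q(|X|-1)$ edges.

\begin{LEM}\label{lem:trees}
A multigraph with $k+1\ge2$ vertices and at least $qk$ edges has a subgraph, on at least two vertices, with $q$ edge-disjoint spanning trees.
\end{LEM}

\subsection{Results on hubs and port colorings}

From now on, $G$ is a critical graph of order $n$ with maximum degree $\Delta\ge\ve n$, and $K=\lceil2/\ve\rceil$. By Theorem~\ref{thm:CC} and Lemma~\ref{lem:partition}, we may fix $(b,L)$-subgraphs $H_1,\dots,H_k$ as in that lemma and constants with
\[
1/n\ll\eta\ll1/t\ll\theta\le1/(8K),\qquad \eta\ll b,\ 1/L.
\]
Let $U$ be the set of uncovered vertices.

Each $H_i$ defines a \emph{hub} $H$, which is ordinary or bipartite as $H_i$ is. Its \emph{core} is $W(H)=V(H_i)$. An ordinary core is a single \emph{cell}, and the two sides of a bipartite core are two cells. There are at most $K$ cells, each with at least $(1-\eta)\Delta$ vertices. The edges of the hub are those of $H_i$, together with all edges between a vertex $u\in U$ and a cell $C$ of $H$ for which $d(u,C)\ge\theta\Delta$.

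A \emph{port} is an end of a hub edge. In a bipartite hub with cells $A$ and $B$, a port has \emph{type} $A$ if it is at a vertex of $A$ or if its edge leads to $B$, and it has type $B$ otherwise. Two ports of a hub are \emph{compatible} if the hub is ordinary or their types differ. Let $p(v,H)$ be the number of ports of $H$ at $v$, and let $p(v)=\sum_Hp(v,H)$. Each $p(v,H)$ is zero or at least $\theta\Delta$, and $p(v)\ge d(v)-2K\theta\Delta$. A core vertex has ports only in its own hub.

A \emph{port coloring} assigns colors to the ports and to the non-hub edges, subject to two conditions. The colors at each vertex are distinct, and in each hub the ports of each color can be divided into compatible pairs. Choosing such a pairing gives an edge-colored multigraph, and chains are always taken in this multigraph. A \emph{switch} replaces two edges $uu',vv'$ of the same color and the same hub by $uv',vu'$, provided the new pairs are compatible. It changes the pairing but not the port coloring. To \emph{freeze} a hub edge is to regard it as a non-hub edge. We freeze only edges incident with $U$, and possibly one uncolored edge.

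Part (ii) of the next lemma adapts the usual equalization argument of McDiarmid~\cite{McD}.

\begin{LEM}\label{lem:split}
Suppose that $G$, or $G$ with an edge deleted, has a port coloring.
\begin{enumerate}[(i)]
\item By switching edges of color $\beta$, we can arrange that each $(\alpha,\beta)$-chain has at most one $\beta$-edge in each ordinary hub and at most two in each bipartite hub.
\item Given vertex weights $\omega\ge0$, let $h(c)$ be the total weight of the vertices with no port of color $c$. There is a port coloring with $|h(c)-h(c')|\le4K\max\omega$ for all $c,c'$.
\end{enumerate}
\end{LEM}

\begin{proof}
Suppose that a chain traverses $\beta$-edges $uu'$ and $vv'$ of one hub, from $u$ to $u'$ and from $v$ to $v'$. If the hub is ordinary, or the ports at $u$ and $v$ have the same type, a switch splits off a cycle. Repeating this proves (i).

For (ii), minimize $\sum_ch(c)^2$ and switch until (i) holds for both $c$ and $c'$. Flipping a $(c,c')$-chain then transfers an amount of absolute value at most $4K\max\omega$ from $h(c)$ to $h(c')$. These amounts sum to $h(c)-h(c')$. If this difference exceeded $4K\max\omega$, some flip would decrease the sum of squares.
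\end{proof}

Call a port coloring \emph{balanced} if each color is on a port of all but at most $\sqrt\eta\,\Delta$ core vertices. By Lemma~\ref{lem:split}(ii), a balanced port coloring exists whenever a port coloring does. Two colorings are \emph{$r$-close} if they agree outside a set of at most $r$ colors. In a coloring that is $t$-close to a balanced one,
\begin{equation}\label{eq:generic}
\text{each color is on a port of all but at most $t\sqrt\eta\,\Delta$ core vertices.}
\end{equation}

\begin{LEM}\label{lem:rewire}
The graph $G$ has no port coloring.
\end{LEM}

\begin{proof}
Otherwise take a balanced one. Consider in turn each pair $(u,C)$ such that $u\in U$ is joined to the cell $C$ by hub edges. We assign the colors of the corresponding ports of $u$ bijectively to these edges, so that each edge $uw$ receives a port color of $w$ not yet assigned at $w$. There are at least $\theta\Delta$ edges, and each color or edge is excluded from fewer than $\theta\Delta/2$ choices. Thus Hall's theorem gives the bijection.

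For a core vertex $w$, let $\mathcal P(w)$ be its set of unassigned port colors. We removed only compatible pairs of equally colored ports, so Theorem~\ref{thm:palette} applies to every $H_i$. This gives an edge $\Delta$-coloring of $G$, a contradiction.
\end{proof}

The hubs defined so far form the \emph{basic hub system}. To \emph{merge} several ordinary hubs is to replace them by one ordinary hub whose only cell is the union of their cores. Its edges are theirs, possibly together with some non-hub edges whose ends have degree greater than $3\Delta/4$ and have ports in these hubs. The result is also called a \emph{hub system} if $G$ has no port coloring with respect to it. Everything up to the end of Section~3.3 holds for every hub system.

\subsection{Results on recoloring}

Every coloring in this subsection and in Sections~3.1 and~3.2 is obtained from a balanced one by changing a number of colors that is bounded independently of $t$. Thus \eqref{eq:generic} always holds. The next two lemmas remain valid if non-hub edges are deleted, added or reattached. In both, $yx$ is the only uncolored edge, and $x$ misses $\alpha$. To \emph{complete} the coloring is to obtain a port coloring that includes $yx$.

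\begin{LEM}\label{lem:switch}
Suppose that $y$ misses $\beta$ and that $x$ has a $\beta$-port in a hub $H$. If some $(\alpha,\beta)$-chain is a path that avoids $x$ and contains an edge of $H$, then the coloring can be completed by changing only $\alpha$ and $\beta$.
\end{LEM}

\begin{proof}
Let $Q$ be this path. We may assume that the chain $Q_x$ starting at $x$ ends at $y$, as otherwise we flip $Q_x$. If $Q$ and $Q_x$ contain equally colored edges of $H$, switching them separates $x$ from $y$, and we are done. Otherwise $Q$ has an $\alpha$-edge in $H$. Choose a core vertex $w$ of $H$ with ports of both colors. It is not on $Q_x$. If its chain is a cycle, we merge that cycle into $Q$ by a switch. In either case, a path other than $Q_x$ now has a $\beta$-edge in $H$.
\end{proof}

Part (b) below is similar to the lemma of Kostochka and Stiebitz on Kierstead paths with four vertices; see~\cite{SSTF}.

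\begin{LEM}\label{lem:win}
In each of the following cases, the coloring can be completed by changing only the colors named.
\begin{enumerate}[(a)]
\item A non-hub edge $x'z$, with $z\notin\{x,y\}$, has a color $\beta$ missing at $y$. Either $x=x'$, or $x$ and $x'$ have ports in the same hub with a common color $\rho$ missing at $y$. Two further colors $\gamma,\gamma'$ are missing at both $y$ and $z$.
\item A vertex $v\notin\{x,y\}$ misses $\beta_1$ and $\beta_2$. In some hub, $x$ has a $\sigma$-port and $v$ has a $\rho$-port. The colors $\beta_1,\beta_2,\sigma,\rho$ are distinct and are missing at $y$.
\end{enumerate}
\end{LEM}

\begin{proof}
At every stage, we may assume that the $(\alpha,c)$-chain from $x$ ends at $y$ for each named color $c$ missing at $y$. Flipping an $(\alpha,c)$-chain that ends at another vertex therefore does not affect $x$ or $y$.

(a) Use $\gamma$ to make $z$ miss $\alpha$. If $x=x'$, the $(\alpha,\beta)$-chain from $x$ now ends at $z$, and we are done. Let $x\ne x'$. If $z$ has the color $\rho$, consider the $(\alpha,\rho)$-chain from $z$. By Lemma~\ref{lem:switch}, we may assume that it avoids the hub. Flip it, and use $\gamma'$ to make $z$ miss $\alpha$ again. Now $z$ misses $\alpha$ and $\rho$. Flip the $(\alpha,\beta)$-chain from $z$. The $(\alpha,\rho)$-chain from $z$ then contains the $\rho$-port of $x'$, and Lemma~\ref{lem:switch} applies.

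(b) Use $\beta_1$ to make $v$ miss $\alpha$. If $v$ has the color $\sigma$, flip the $(\alpha,\sigma)$-chain from $v$, and use $\beta_2$ to make $v$ miss $\alpha$ again. Now flip the $(\alpha,\rho)$-chain from $v$. Then $v$ misses $\sigma$ and has an $\alpha$-port in the hub, so Lemma~\ref{lem:switch} applies.
\end{proof}

Let $y$ have a port in a hub $H$, and let $V_H$ be the set of other vertices with ports in $H$. Delete a hub edge from $y$ to $W(H)$. As $G$ is critical, the remaining graph has a balanced port coloring. Give the other port of the deleted edge a color $\alpha$ missing at its vertex.

We call the result a \emph{state}: one port of $y$ is uncolored, and one compatible $\alpha$-port of $H$ is unpaired. Let $P$ be the set of colors missing at $y$. Then $|P|=\df(y)+1$ and $\alpha\notin P$. We may take the unpaired port at any core vertex $x$ of the appropriate cell that has an $\alpha$-port. Uncoloring it gives an uncolored edge $yx$, and this coloring cannot be completed. By \eqref{eq:generic}, we can always choose $x$ to be different from the vertices under discussion and to have ports of all the colors under discussion.

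Suppose that $v\in V_H$ misses $\alpha$ and has a $\rho$-port compatible with the $\rho$-port of $x$. Recoloring these two ports with $\alpha$ gives a state in which $\rho$ takes the role of $\alpha$. We call this a \emph{rotation at $v$}. A vertex of $V_H$ is \emph{free} if it misses a color of $P$.

\begin{LEM}\label{lem:state}
The following hold in every state, where all ports are ports of $H$.
\begin{enumerate}[(i)]
\item If $v\in V_H$ misses a color of $P\cup\{\alpha\}$, then it has no port with a color in $P\cup\{\alpha\}$.
\item If $v\in V_H$ misses $\alpha$ and $v'\ne v$ is free, then $v$ and $v'$ have no common port color.
\item At most $2/\theta$ vertices are free.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) If both colors lie in $P$, first make $v$ miss $\alpha$ by a flip. Now apply Lemma~\ref{lem:switch}.

(ii) Let $\rho$ be a common port color, and let $v'$ miss $\beta\in P$. If a rotation at $v$ is possible, it contradicts (i) for $v'$. If the $\rho$-port of $v'$ is compatible with that of $x$, we exchange the roles of $v$ and $v'$ by flipping $(\alpha,\beta)$-chains that end at them.

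We may thus assume that the three $\rho$-ports have the same type. Under every pairing, $v'$ lies on the $(\alpha,\rho)$-chain from $x$, since otherwise a flip would give $v'$ an $\alpha$-port. If the chain from $v$ is a different chain, switching the first edges of the two chains contradicts this. If it is the same chain, its first and last edges traverse $H$ in opposite directions. The $\rho$-edge at $v'$ has the same direction as one of them, and a switch splits off a cycle containing $v'$, again a contradiction.

(iii) Suppose that three free vertices have a common port color. A flip makes one of them miss $\alpha$ and leaves another free, contradicting (ii). As each free vertex has at least $\theta\Delta$ ports, the bound follows.
\end{proof}

\begin{LEM}\label{lem:deficiency}
Suppose that $\df(y)\ge\Delta/4$, or that $\df(y)\ge\df(v)$ for all $v\in V_H$. From any initial state we can reach a state, with the same $P$, and find a set $S$ of free vertices with the following property. Consider the set $P$, the sets of colors missing at the vertices of $V_H\setminus S$, and the sets of port colors in $H$ of the vertices of $S$. The sum of their sizes exceeds the size of their union by at most $\eta^{1/3}\Delta$. In particular,
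\begin{equation}\label{eq:approx}
\df(y)+\sum_{v\in V_H}\min\{\df(v),p(v,H)\}\le(1+\eta^{1/3})\Delta.
\end{equation}
\end{LEM}

\begin{proof}
Choose rapidly increasing constants $1=m_0<m_1<\dots<m_J$, depending only on $\theta$, where $J>2/\theta$.

\smallskip\noindent{\bf Case 1: $\df(y)\ge m_J$.}
Let $a(v)$ be the number of colors of $P$ missing at $v$, and let
\[
\Psi=\sum_{v\in V_H}\frac{a(v)}{a(v)+1}\le\frac2\theta.
\]
As long as a flip that preserves $P$ and $\alpha$ increases $\Psi$ by at least $m_J^{-2}$, perform it. When this stops, choose $i$ such that no $a(v)$ lies in $[m_i,m_{i+1})$. Let $S=\{v:a(v)\ge m_{i+1}\}$, and let $P'$ consist of the colors of $P$ missing at some vertex of $V_H\setminus S$. Then $|P'|\le2m_i/\theta<m_{i+1}$.

Let $v\in V_H\setminus S$ miss $c\notin P$, and let $\beta\in P\setminus P'$. The $(\beta,c)$-chain from $v$ ends at $y$. Otherwise its flip would increase $\Psi$ by at least $1/(m_i(m_i+1))-m_{i+1}^{-2}\ge m_J^{-2}$. Hence no color outside $P$ is missing at two vertices of $V_H\setminus S$.

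Such a color $c$ is not a port color in $H$ of a vertex $u\in S$. Indeed, we may choose $\beta$ missing at $u$, and flipping the $(\beta,c)$-chain from $u$ would then contradict Lemma~\ref{lem:state}(i). By that lemma, the port colors of $u$ also avoid $P$. They avoid those of every other $u'\in S$, since we can make $u$ miss $\alpha$ while $u'$ remains free. Thus the only overlaps come from the boundedly many colors of $P'$.

\smallskip\noindent{\bf Case 2: $\df(y)<m_J$.}
All deficiencies in $V_H$ are now less than $m_J$, and we take $S=\emptyset$. Suppose that more than $2m_J+1$ colors outside $P\cup\{\alpha\}$ are each missing at two core vertices of $V_H$. Choose two such colors $c,c'$ with disjoint pairs of vertices. An $(\alpha,c)$-flip makes a vertex of the first pair miss $\alpha$. For $\beta\in P$, a $(\beta,c')$-flip makes a vertex of the second pair free. Any two core vertices of $H$ have a common port color, so this contradicts Lemma~\ref{lem:state}(ii). Each color is missing at no more than $\sqrt\eta\,\Delta$ core vertices, and $V_H\cap U$ has total deficiency at most $m_J\eta\Delta$. The conclusion follows.
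\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

\subsection{Choose the parameters}

Apply \eqref{eq:approx} with $\theta=1/(8K)$. Every vertex of degree at least $\Delta/4$ then has a port, so at most $8K^2$ vertices have degree in $[\Delta/4,3\Delta/4]$. Let $Y$ consist of these vertices together with, for each union $C$ of basic cells, two vertices of degree less than $\Delta/4$ that have the most neighbors in $C$ (or all such vertices, if there are fewer than two).

The size of $Y$ is bounded in terms of $K$. By the pigeonhole principle, we can choose $\theta_0\ll\theta\ll1/K$, from a finite list depending only on $\ve$, such that
\begin{equation}\label{eq:gap}
d(u,C),\quad |d(u,C)-d(v,C)|,\quad |d(u)-\Delta/2|\ \notin\ [\theta_0\Delta,\theta\Delta)
\end{equation}
for all $u,v\in Y$ and all unions $C$ of basic cells. We use this $\theta$ from now on, put $\theta_1=\sqrt{\theta_0}$, and assume that
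\[
1/n\ll\eta\ll1/t\ll\theta_0\ll\theta\ll1/K.
\]

By \eqref{eq:gap}, each vertex $v$ is of one of three kinds. It is \emph{low} if $d(v)\le(\frac12-\theta)\Delta$, \emph{middle} if $|d(v)-\frac\Delta2|<\theta_0\Delta$, and \emph{high} if $d(v)\ge(\frac12+\theta)\Delta$. Moreover, $p(v)\ge d(v)-2K\theta_0\Delta$ for $v\in Y$. Consequently,
\begin{equation}\label{eq:high}
p(v)>\Delta/2\quad\text{and}\quad\df(v)\le(1-\theta)p(v)\qquad\text{for every high vertex $v$.}
\end{equation}
For vertices that are not low, put $\lambda(v,H)=p(v,H)/p(v)$ and $\lambda(X,H)=\sum_{v\in X}\lambda(v,H)$. A vertex is \emph{split} if it has ports in more than one hub.

For high vertices, we can remove the error term from \eqref{eq:approx}.

\begin{CLA}\label{cl:exact}
Let $H$ be ordinary, let $y$ be as in Lemma~\ref{lem:deficiency}, and let $V'$ be the set of high vertices of $V_H$. Then
\[
\df(y)+\sum_{v\in V'}\lambda(v,H)\df(v)\le\Delta-2.
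\]
This remains true if we add to $V'$ one non-split vertex $v'\in V_H$ that has at least $\theta\Delta$ port colors in $P$ in some initial state.
\end{CLA}

\begin{proof}
Suppose not, and take the state and the set $S$ from Lemma~\ref{lem:deficiency}. The sum of sizes in that lemma exceeds the left side above by less than $2\eta^{1/3}\Delta$. A vertex of $V_H\setminus V'$ would contribute at least $\theta\Delta$ to this excess. By \eqref{eq:high}, a high vertex of $S$ would contribute at least $\theta^2\Delta$. By Lemma~\ref{lem:state}(i), $v'$ never misses a color of $P\cup\{\alpha\}$. Hence $V'=V_H$ and $S=\emptyset$. A split vertex $v$ contributes at least $\theta\df(v)$. It follows that all but $\theta\Delta/2$ colors lie in $P$ or are missing at a non-split vertex of $V_H$.

Since $|P|+1+\sum_{v\in V_H}\df(v)>\Delta$, either a vertex of $V_H$ misses a color of $P\cup\{\alpha\}$, or two of them miss a common color. After at most one flip, some $u\in V_H$ misses $\alpha$. Its port colors in $H$ avoid $P$, so one of them is missing at a non-split vertex $v\in V_H$. Rotate at $u$ with this color. Now $v$ misses the new $\alpha$. Repeat the argument at $v$. We reach a state in which two non-split vertices $v,w$ both miss $\alpha$.

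Neither is $v'$, so by \eqref{eq:high} they have a common port color $\rho$. Recolor these two ports with $\alpha$. For $\beta\in P$, one of the $(\beta,\rho)$-chains from $v$ and $w$ does not end at $y$. Flipping it produces a free vertex with an $\alpha$-port, contradicting Lemma~\ref{lem:state}(i).
\end{proof}

\subsection{Find hubs for the vertices of small degree}

Let $B$ be a set containing all low vertices and no high vertex. Define
\[
\tau(H)=\sum_{v\notin B}\lambda(v,H)\df(v).
\]
For $y\in B$ and $v\notin B$, put $m_y(v)=\df(v)+d(v,B\setminus\{y\})$. We call $v$ \emph{private} for $y$ if it is adjacent to $y$ and $m_y(v)=0$.

We say that $y$ \emph{leads} at a cell $C$ if $d(y,C)\ge\theta\Delta$ and $d(y,C)\ge d(z,C)+\theta\Delta$ for all $z\in B\setminus\{y\}$. We say that $y$ \emph{shares $C$ with} $z\in B\setminus\{y\}$ if $d(y,C)$ and $d(z,C)$ are at least $\theta\Delta$ and differ by less than $\theta\Delta/10$, while every other vertex of $B$ has fewer than $\theta\Delta/10$ neighbors in $C$. Finally, $y$ \emph{shares a hub} if it shares at least one of its cells, and every vertex of $B$ has fewer than $\theta\Delta/10$ neighbors in any cell of that hub that $y$ does not share. A vertex that leads or shares belongs to $Y$, so it has ports in the hub concerned.

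Put $\kappa(H)=1$ if $H$ is ordinary and $\kappa(H)=3$ if $H$ is bipartite. A \emph{bid} of $y$ is one of the following.
\begin{enumerate}
\item[(B1)] A hub with a cell at which $y$ leads, or a bipartite hub that $y$ shares.
\item[(B2)] Two ordinary hubs that $y$ shares with the same vertex.
\item[(B3)] Numbers $s_y(H)\ge0$ with $\sum_Hs_y(H)\ge2$, such that two conditions hold whenever $s_y(H)>0$. First, either $d(y,W(H))\ge\theta\Delta$, or $s_y(H)\le\lambda(\{v:v\text{ is private for }y\},H)$. Second, one of the following holds:
\begin{align}
&s_y(H)\le\lambda(N(y)\setminus B,H)-\sum_{v\notin B}m_y(v)\lambda(v,H);\label{eq:a}\\
&s_y(H)+\lambda(\{v\notin B:m_y(v)>0\},H)\le\kappa(H)+0.2\quad\text{and}\quad\tau(H)\le4\theta\Delta.\label{eq:b}
\end{align}
\end{enumerate}
Inequality \eqref{eq:a} is the strict majority mentioned in the introduction. Inequality \eqref{eq:b} says that there is little competition for $H$.

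\begin{CLA}\label{cl:bid}
Let $y\in B$, and freeze all edges incident with $B$. Suppose that, for some edge $yx$, the graph $G-yx$ has a balanced port coloring in which any two vertices of $B$ miss at least $\theta\Delta/2$ common colors. Then $y$ has a bid.
\end{CLA}

\begin{proof}
We assume that $y$ has no bid of type (B1) or (B2). In Step~1 we choose a set $F$ of edges at $y$ that cannot be given distinct colors. In Step~2 we reduce to the case in which $F$ is small. In Step~3 we obtain a bid of type (B3).

\step{Step 1: Choose the set $F$}

Attach $\df(v)$ pendant edges to each $v\notin B$. Give $yx$ a color missing at $x$, and color the pendant edges with the remaining missing colors. Then detach the edges from $y$, so that each ends in its own leaf; we keep their names $yv$. Let $F_*$ be the set of those edges with $v\notin B$.

An \emph{exit at $v\notin B$} is a new pendant edge at $v$ or an edge from $v$ to $B\setminus\{y\}$. Thus $v$ has $m_y(v)$ exits. The other end of an exit is its \emph{outer end}.

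For $F\subseteq F_*$, a color is \emph{spare} if it does not occur on $F$. There are more than $\Delta/3$ spare colors, and every outer end misses at least $\theta\Delta/3$ of them. The number of \emph{repetitions} on $F$ is $|F|$ minus the number of colors on $F$. None of our colorings is without repetition on $F_*$. Otherwise we could recolor the at most $\eta\Delta$ edges from $y$ to $B$ greedily and obtain a port coloring of $G$. If $F$ has exactly one repetition, we can apply Lemma~\ref{lem:win} by attaching $F$ to $y$ and uncoloring one of the two equally colored edges.

We will use the following variant of a Vizing fan. Let $N=\lceil100K/\theta\rceil$. Two vertices outside $B$ are \emph{linked} if they are equal, or if there are $N$ disjoint pairs of spare colors with this property: by changing at most the two colors of the pair, we can give the two vertices ports of a common color from that pair in one hub. Any two core vertices of one hub are linked.

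Suppose that $F$ has one repetition, in the color $\alpha$. A \emph{relay} of length $\ell$ is a sequence of distinct edges $e_i=yx_i\in F$, $0\le i\le\ell$, such that $e_0$ is the only one colored $\alpha$ and, for $i\ge1$, the color of $e_i$ is on an exit $g_i$ at a vertex linked to $x_{i-1}$. If $\ell\le5K/\theta$, then the following holds.
\begin{equation}\label{eq:relay}
\parbox{0.86\textwidth}{The repetition can be removed by changing at most $N$ colors if a vertex linked to $x_\ell$ has an exit with a spare color. The same is true if $|F|\le\theta^3\Delta$ and a vertex $v\notin B$ with $\df(v)\ge|F|+2$ has a port in the same hub as $x_\ell$.}
\end{equation}
Indeed, suppose that the repetition involves $e_{i-1}$. The color of $g_i$ is spare for $F\setminus\{e_i\}$. Create a common port color using the link, and apply Lemma~\ref{lem:win}(a) to $F\setminus\{e_i\}$. This either removes the repetition from $F$ or moves it to $e_i$. Each such step changes at most six colors, and we choose the auxiliary colors to be new and different from those of the later edges and exits. At $e_\ell$ we finish with Lemma~\ref{lem:win}(a) or~(b).

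Choose rapidly increasing constants $r_0<r_1<\dots<r_K$, depending only on $\theta$, with $r_0$ large compared with $N$. Let $j(F)$ be the number of cells that contain an end of an edge of $F$. Call $(F,\varphi)$ \emph{stuck} if $\varphi$ has exactly one repetition on $F$, and every $r_{j(F)}$-close coloring has a repetition on $F$. The initial pair, with $F=F_*$, is stuck. While possible, replace $(F,\varphi)$ by a stuck pair $(F',\varphi')$ such that $F'\subseteq F$, $j(F')<j(F)$, and $\varphi'$ is $r_{j(F)}$-close to $\varphi$. Fix the final pair.

Let $\cS$ be the set of cells met by $F$, and let $F(C)$ consist of the edges of $F$ with an end in $C$. If $\cS$ is empty, then $|F|\le\eta\Delta$ and we go directly to Step~3. Otherwise put $r=r_{j(F)}$ and $r'=r_{j(F)-1}$. For each $C\in\cS$ and each coloring $r$-close to $\varphi$,
\begin{equation}\label{eq:minimal}
\text{a single repetition on a subset of $F\setminus F(C)$ can be removed by changing at most $r'$ colors.}
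\end{equation}

\step{Step 2: Reduce the size of $F$}

Let $X$ be the set of exits at the cores of the hubs that have a cell in $\cS$. The number of colors changed in this step is bounded in terms of $r'$ and $N$, so it is less than $r/2$.

\smallskip\noindent{\bf Few spare colors occur on $X$.}
There is a constant $m$, depending only on $r'$ and $K$, such that
\begin{equation}\label{eq:spare}
\parbox{0.86\textwidth}{every coloring that is $(r/2)$-close to $\varphi$ and has at most $r'+1$ repetitions on $F$ has at most $m$ spare colors on $X$.}
\end{equation}
Suppose instead that many spare colors occur on exits at one core, which contains $C\in\cS$. At most $r'+1$ applications of \eqref{eq:minimal} remove all repetitions from $F\setminus F(C)$. The number of edges of $F(C)$ that still have repeated colors is bounded in terms of $r'$. Add these edges one at a time, using Lemma~\ref{lem:win}(a) with a new exit of a spare color each time. This contradicts that $(F,\varphi)$ is stuck.

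\smallskip\noindent{\bf Most edges of $F$ are paired with exits.}
For each cell $C$, let $z_C\in B\setminus\{y\}$ have the most neighbors in $C$. We may choose $z_C\in Y$; if $B=\{y\}$, read $d(z_C,C)$ as zero. Since $y$ does not lead, \eqref{eq:gap} gives
\begin{equation}\label{eq:nolead}
d(y,C)<d(z_C,C)+\theta_0\Delta.
\end{equation}
Let $X_0$ be the set of edges from $z_C$ to $C$, over all $C\in\cS$.

For each $C\in\cS$, at most $\eta^{1/3}\Delta$ edges from $z_C$ to $C$ have the same color as another exit in $X$. Suppose otherwise. By \eqref{eq:minimal}, remove the repetition, if any, from $F\setminus F(C)$. This leaves at most $r'+1$ repetitions on $F$. Take an edge $yx\in F(C)$ with a repeated color $\alpha$, and perform the following round, ending it as soon as the number of repetitions decreases.

First make $z_C$ miss $\alpha$ by a flip with a new spare color. By \eqref{eq:generic}, there is an edge $x'z_C$, with $x'\in C$ and color $\rho$, such that another exit $g\in X$ has color $\rho$, the vertex $x$ has a $\rho$-port, and $x'$ has an $\alpha$-port. Interchange $\alpha$ and $\rho$ on these two ports and on the edges $yx$ and $x'z_C$. The ports have the same type, so the result is a port coloring. Finally, flip the $(\rho,\gamma)$-chain from the outer end of $g$, where $\gamma$ is a new spare color missing there.

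A round either decreases the number of repetitions, losing at most one spare color on $X$, or adds a spare color to $X$ without adding a repetition. No repetition is created on $F\setminus F(C)$. Repeating the round therefore contradicts \eqref{eq:spare}.

Call a color \emph{paired} if it occurs on exactly one edge of $F$ and on exactly one exit in $X$, and this exit is in $X_0$. We have shown that all but $2K\eta^{1/3}\Delta$ edges of $X_0$ have paired colors. On the other hand, \eqref{eq:nolead} gives $|F|\le|X_0|+(K\theta_0+\eta)\Delta$. Thus at most $2K\theta_0\Delta$ edges of $F$ have unpaired colors, and
\[
\bigl||F(C)|-d(z_C,C)\bigr|\le2K\theta_0\Delta\qquad(C\in\cS).
\]
By \eqref{eq:spare}, each vertex of $B\setminus\{y\}$ is incident with at most $3K\theta_0\Delta$ edges of $X\setminus X_0$.

It follows from \eqref{eq:gap} that if $C\in\cS$ and $d(z_C,C)\ge\theta_0\Delta$, then $y$ shares $C$ with $z_C$ and shares the hub of $C$. Call such a cell \emph{tied}. Since (B1) and (B2) fail, tied cells belong to ordinary hubs, and distinct tied cells $C$ have distinct vertices $z_C$.

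Form a directed multigraph on $\cS$, with loops allowed. It has an arc $C\to C'$ for each paired color whose edge of $F$ ends in $C$ and whose exit is at $C'$. At each cell, the indegree and outdegree differ by at most $5K\theta_0\Delta$.

\smallskip\noindent{\bf Prepare some edges.}
Suppose that there are at least $\theta_1\Delta$ arcs $C\to C'$, where $C\ne C'$. We arrange that
\begin{equation}\label{eq:prepared}
\text{at least $N^3$ edges of $F(C)$ have colors missing at $z_C$.}
\end{equation}
Put $z=z_C$ and $z'=z_{C'}$. We first obtain a new spare color $\gamma$ missing at both. If there is none, they both miss a paired color $c$. Let $z''$ be the outer end of its exit, and let $\gamma'$ be a new spare color missing at $z''$. Flip the $(c,\gamma')$-chain from $z''$. If it ends with the edge of $F$ colored $c$, we may take $\gamma=c$. If not, we have added a spare color to $X$.

Next take a new color $\rho$ of an arc $C\to C'$. If the $(\rho,\gamma)$-chain from $z'$ does not end with the edge of $F$ colored $\rho$, its flip adds a spare color to $X$. Otherwise $z$ either misses $\rho$ already or is an end of a different $(\rho,\gamma)$-chain, whose flip makes $z$ miss $\rho$.

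These operations keep a single repetition on $F$ and preserve the earlier gains. By \eqref{eq:spare}, at most $m$ attempts end by adding a spare color. Hence we obtain \eqref{eq:prepared} for all such $C$.

\smallskip\noindent{\bf Splice the paired edges.}
All but $6K^3\theta_0\Delta$ arcs can be partitioned into directed cycles. Group these cycles by their sequences of cells. Discard the groups with fewer than $2\theta_1\Delta$ cycles, and discard four cycles from each other group. For each arc of a remaining cycle, \emph{splice} its edge $yu$ and its exit $u'z$: replace them by a non-hub edge $uu'$ of the same color. Let $M$ be the resulting multigraph, and let $F_0$ be what remains of $F$. Then $|F_0|\le\theta^3\Delta$. At each cell, we have removed equally many edges of $F$ and exits.

We show that no $(N+2)$-close coloring of $M$ is without repetition on $F_0$. Given such a coloring, undo all splices whose colors were not changed. At most $N+2$ remain, and we undo them one at a time, keeping the restored part of $F$ without repetition. Let $uu'$ have color $c$ and come from $yu$ and $u'z$, where $u\in C$, $u'\in C'$ and $z=z_{C'}$.

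If $C=C'$, choose a spare color $\gamma$ that is missing at $z$ and is a port color of both $u$ and $u'$. Recolor these two ports with $c$, and give $yu$ and $u'z$ the color $\gamma$. This is allowed because the hub is ordinary.

If $C\ne C'$, replace $uu'$ by $yu$ and a pendant exit $g$ at $u'$, both colored $c$. If this creates a repetition, flip the $(c,\gamma)$-chain from the leaf of $g$, for a new spare color $\gamma$. This removes the repetition or gives $g$ a spare color. In the latter case, follow the cycle of the arc $C\to C'$ backwards from $C$ to $C'$, using arcs with unchanged colors. This gives a relay that starts with $yu$ and ends in $C'$, so \eqref{eq:relay} removes the repetition.

Now attach $g$ to $z$. If its color is repeated at $z$, uncolor it. By \eqref{eq:prepared}, some edge from $C'$ to $y$ has a color missing at $z$. Attach the restored part of $F$ to $y$, and apply Lemma~\ref{lem:win}(a) with the roles of $y$ and $z$ interchanged. Fewer than $N^3$ colors are changed in total, so a prepared edge is always available. We finish with no repetition on $F$, a contradiction.

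\step{Step 3: Count the exits reached by relays}

We now work in $M$ and write $F$ for $F_0$. If Step~2 was skipped, nothing has been spliced. Thus $|F|\le\theta^3\Delta$, there is one repetition, in a color $\alpha$, and it cannot be removed by changing $N+2$ colors. Since $F$ is small, any two outer ends miss many common spare colors.

We first show the following for each hub $H$.
\begin{equation}\label{eq:share}
\parbox{0.86\textwidth}{Let $Z_1,Z_2$ be disjoint nonempty sets of vertices outside $B$, each vertex having ports in $H$. If together they have more than $(\kappa(H)+0.1)\Delta$ ports in $H$, then some vertex of $Z_1$ is linked to some vertex of $Z_2$.}
\end{equation}
By passing to subsets, we may assume that $|Z_1|+|Z_2|\le6/\theta$. If no pair is linked, only boundedly many spare colors occur on ports of $H$ in both sets. So, by symmetry, at least $\theta\Delta/300$ spare colors $\rho$ each occur on ports of $H$ at $\kappa(H)+1$ vertices of $Z_1$ and at no vertex of $Z_2$.

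Fix $x\in Z_2$, such a color $\rho$, and a spare color $\sigma$ of a port of $x$ in $H$. Pair this port with the $\sigma$-port of a core vertex $w\notin Z_1\cup Z_2$ that also has a $\rho$-port. Apply Lemma~\ref{lem:split}(i) to the color $\rho$. The $(\sigma,\rho)$-chain through $x$ then contains at most $\kappa(H)+1$ $\rho$-ports of $H$, one of which is at $w$. After flipping it, $x$ and some vertex of $Z_1$ both have $\rho$-ports in $H$. There are linearly many disjoint choices of $\{\sigma,\rho\}$, so one vertex of $Z_1$ occurs for at least $N$ of them. This proves \eqref{eq:share}.

Let $A$ be the set of vertices $x$ such that $yx$ is the last edge of a relay. Let $R\supseteq A$ be the set of vertices linked to a vertex of $A$.

A shortest relay to a given edge has length at most $5K/\theta$. To see this, assign to each $i$ a hub in which both $x_{i-1}$ and the vertex of $g_i$ have ports. If one hub were assigned more than $4/\theta+1$ times, \eqref{eq:share} would link the vertex of the last corresponding exit to an earlier vertex of the relay. This would give a shorter relay. Hence \eqref{eq:relay} applies to every vertex of $A$.

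In particular, no exit at $R$ has a spare color. None has color $\alpha$ either, since a flip from its outer end with a new spare color would remove the repetition or give it a spare color. Suppose that two exits at $R$ have the same color $c$. Choose a new spare color $\gamma$ missing at both outer ends. One of the two $(c,\gamma)$-chains from these ends avoids $F$, and flipping it gives one of the exits a spare color. Take a shortest relay reaching that exit, and stop at the first exit whose color has become $\gamma$. This contradicts \eqref{eq:relay}.

Thus the exits at $R$ have distinct colors, all occurring on edges from $y$ to $A$ and all different from $\alpha$. Writing $m(v)$ for the number of exits at $v$ in $M$, we obtain
\[
\sum_{v\in R}m(v)\le|A|-2.
\]
Define
\[
s_y(H)=\max\Bigl\{0,\ \lambda(A,H)-\sum_{v\in R}m(v)\lambda(v,H)\Bigr\}.
\]
Then $\sum_Hs_y(H)\ge2$. Let $s_y(H)>0$, so that a vertex of $A$ has ports in $H$. If any splicing took place at $W(H)$, then $d(y,W(H))\ge\theta\Delta$. Otherwise $m=m_y$ on the vertices with ports in $H$, and only private vertices contribute positively to $s_y(H)$. This is the first condition of (B3).

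Let $D$ be the set of vertices outside $B\cup R$ that have an exit and have ports in $H$. If $D=\emptyset$, then \eqref{eq:a} holds, because splicing removed equally many edges of $F$ and exits at $W(H)$.

Suppose that $D\ne\emptyset$. By \eqref{eq:share}, $A\cup D$ has at most $(\kappa(H)+0.1)\Delta$ ports in $H$. By the second part of \eqref{eq:relay}, each vertex outside $B$ with ports in $H$ has deficiency at most $\theta\Delta$. It therefore has at least $(1-3K\theta)\Delta$ unfrozen ports in total. Hence
\[
s_y(H)+\lambda(\{v:m(v)>0\},H)\le\lambda(A\cup D,H)\le\kappa(H)+0.2.
\]
No splicing took place at $W(H)$, since otherwise four of its core vertices would still have exits. Thus \eqref{eq:b} holds, and $y$ has a bid.
\end{proof}

\subsection{Distribute the deficiency}

Suppose that each vertex of $B$ has a bid. We choose numbers $f(y,H)\ge0$ with $\sum_Hf(y,H)=1$ for each $y\in B$, and say that $y$ \emph{uses} $H$ if $f(y,H)>0$. For (B1), put all the weight on the given hub. For (B3), choose $f(y,H)\le s_y(H)/2$.

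If $y$ uses $H$ under \eqref{eq:a}, then
\begin{equation}\label{eq:majority}
d(y,W(H))+\eta\Delta>\sum_{z\in B\setminus\{y\}}d(z,W(H)).
\end{equation}
If it does so under \eqref{eq:b}, then every other vertex of $B$ has at most three neighbors in $W(H)$. Consequently, an ordinary hub shared by $y$ and $z$ can be used only by $y$ and $z$. We treat the bids of type (B2) last. Their two hubs have received total weight at most one from the other vertex, so we can choose $f$ so that each has total weight at most one.

Define
\[
\operatorname{load}(H)=\tau(H)+\sum_{y\in B}f(y,H)\df(y).
\]
The loads sum to $\df(G)$. We say that $H$ \emph{has room} if $\operatorname{load}(H)\le|W(H)|-\theta\Delta/3$.

\begin{CLA}\label{cl:load}
The following statements hold.
\begin{enumerate}[(i)]
\item Every bipartite hub has room.
\item Every ordinary hub has load at most $(1+\theta_1)\Delta$.
\item An ordinary hub $H$ has room if some $y\in B$ has ports in $H$ and $f(y,H)\le\frac12$.
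\item An ordinary hub in which no middle vertex has a port has load at most $\Delta-2$.
\end{enumerate}
\end{CLA}

\begin{proof}
Suppose first that some $y$ uses $H$ under \eqref{eq:b}. Every other user $z$ then has a bid of type (B3), and $s_z(H)$ is at most the weight of its private vertices. These sets of private vertices are disjoint and lie in $\{v:m_y(v)>0\}$. Hence the numbers $s_z(H)$ of all users sum to at most $\kappa(H)+0.2$. The load is at most $(0.6+4\theta)\Delta$ if $H$ is ordinary, and at most $(1.6+4\theta)\Delta$ if it is bipartite. We may therefore assume that no vertex uses $H$ under \eqref{eq:b}.

We have $\df(v)\le(1+10K\theta_0)p(v)$ for all $v\notin B$. Thus, if $y\in B$ has ports in $H$, then \eqref{eq:approx} gives
\begin{equation}\label{eq:portload}
\df(y)+\tau(H)+\sum_{z\in B\setminus\{y\}}\min\{\df(z),p(z,H)\}\le(1+\theta_1)\Delta.
\end{equation}
Applying \eqref{eq:approx} to a vertex of largest deficiency among those with ports in $H$ similarly gives $\tau(H)\le(1+\theta_1)\Delta$.

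If $y$ is the only user and \eqref{eq:a} holds, then $(1-f(y,H))\df(y)\ge2-s_y(H)$. As $\lambda(N(y)\setminus B,H)\le d(y)$, we get
\begin{equation}\label{eq:majload}
\operatorname{load}(H)\le\Delta-2-\sum_{z\in B\setminus\{y\}}d(z,W(H)).
\end{equation}
This implies all the assertions for $H$.

Let $H$ be ordinary. By \eqref{eq:majority}, in the remaining cases $H$ has no user, has a single user that leads, or is used only by vertices that share it. Thus all users have ports in $H$, and their total weight is at most one. The load is a convex combination of $\tau(H)$ and the numbers $\df(z)+\tau(H)$ for the users $z$. Now (ii) follows from \eqref{eq:portload}, and (iv) follows from Claim~\ref{cl:exact}. In (iii), every term other than that of $y$ is at most $(1+\theta_1-\theta)\Delta$. These terms have total weight at least $\frac12$, so $H$ has room.

Let $H$ be bipartite. At most one vertex satisfies \eqref{eq:a} with $s_y(H)>0$, so we may assume that some user $y$ has a bid of type (B1). By \eqref{eq:majority}, every user has at least $\theta\Delta/2$ neighbors in $W(H)$.

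There are at most two users. If no vertex shares $H$, at most two vertices lead, and when two do, no third satisfies \eqref{eq:majority}. If a vertex $u$ shares $H$, the only case to consider is that it shares the two cells with different vertices $z,z'$. Then neither $z$ nor $z'$ leads in $H$, shares $H$, or satisfies \eqref{eq:majority}, so $u$ is the only user.

Hence \eqref{eq:portload} bounds the load by $(1+\theta_1)\Delta+(1-\theta/2)\Delta$. Since $|W(H)|\ge2(1-\eta)\Delta$, the hub has room.
\end{proof}

\subsection{Count the vertices}

Suppose, for a contradiction, that $\df(G)\ge n-2$. By Claim~\ref{cl:load}, every hub has load at most $|W(H)|+2\theta_1\Delta$. Since $\theta_1\ll\theta$, we conclude that
\begin{equation}\label{eq:noroom}
\text{no hub has room, for any hub system, any set $B$ and any choice of bids.}
\end{equation}

Let $B_0$ be the set of low vertices. If $B$ consists of $B_0$ and at most one middle vertex, any two of its deficiencies sum to at least $(1+\theta/2)\Delta$. As $G$ is critical, Claim~\ref{cl:bid} gives a bid to each vertex of $B$.

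It follows from \eqref{eq:noroom} and Claim~\ref{cl:load} that all $k$ basic hubs are ordinary and have at most $(1+\theta)\Delta$ core vertices. By Theorem~\ref{thm:CFS}, $k\ge4$. A merged hub would have room, so
\begin{equation}\label{eq:nomerge}
\text{no merging of two or more basic hubs gives a hub system.}
\end{equation}
We use the basic hub system from now on.

\begin{CLA}\label{cl:total}
We have $\df(G)\le k(\Delta-2)$.
\end{CLA}

\begin{proof}
A middle vertex $v$ is not split, by Claim~\ref{cl:load}(iii) with $B=B_0\cup\{v\}$. Now take $B=B_0$. By Claim~\ref{cl:load}(iv), it suffices to bound the load of a hub $H$ that contains the ports of a middle vertex. Such a hub has $\tau(H)\ge(\frac12-\theta_0)\Delta$. Thus no low vertex uses it, by \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:portload}, and its load is $\tau(H)$. At most two middle vertices have ports in $H$. If there is only one, Claim~\ref{cl:exact} applies with this vertex as $y$.

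Let there be two, $y$ and $v'$, and put $B'=B_0\cup\{y,v'\}$. Name them so that
\[
\lambda(N(y)\setminus B',H)\le\lambda(N(v')\setminus B',H).
\]
Freeze the edges at $B'$, and take a balanced port coloring of $G-yx$, where $x\in W(H)$. If at least $\theta\Delta$ hub edges at $v'$ have colors missing at $y$, the second part of Claim~\ref{cl:exact} gives $\tau(H)\le\Delta-2$.

Otherwise $y$ and $v'$ miss at least $\theta\Delta$ common colors, since $v'$ has at most $2K\theta_0\Delta$ non-hub edges in $G$. By Claim~\ref{cl:bid}, $y$ has a bid with respect to $B'$. It has type (B3), because $y$ does not lead at $W(H)$ and has fewer than $\theta\Delta$ neighbors in every other cell. At $H$, the right side of \eqref{eq:a} is at most zero and \eqref{eq:b} fails, so $s_y(H)=0$.

Since $v'$ has weight zero at all other hubs, the same numbers form a bid of $y$ with respect to $B_0\cup\{y\}$. With this bid, $f(y,H)=0$. Then $H$ has room by Claim~\ref{cl:load}(iii), contradicting \eqref{eq:noroom}.
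\end{proof}

It remains to show that $n\ge k(\Delta-2)+3$. Put $\xi=3K\theta$. A vertex with $\df(v)\le K\theta\Delta$ has at least $(1-\xi)\Delta$ ports. Let $Q_i$ be the set of such vertices whose ports all lie in the $i$th hub, and let $Z=V(G)\setminus\bigcup_iQ_i$. Each $Q_i$ contains the corresponding core.

\begin{CLA}\label{cl:Z}
We have $|Z|\le\Delta^{1/3}$.
\end{CLA}

\begin{proof}
By Claim~\ref{cl:total}, at most $1/\theta$ vertices have deficiency greater than $K\theta\Delta$. If the claim fails, there are a set $\cT$ of at least two hubs and a set $Z'$ of at least $2^{-K-1}\Delta^{1/3}$ vertices of smaller deficiency, each having ports in exactly the hubs of $\cT$. Merge these hubs. By \eqref{eq:nomerge}, $G$ then has a port coloring. By Lemma~\ref{lem:split}(ii), we may assume that each color is on a port of at least half the vertices of $Z'$.

Permute the port colors at each vertex of $Z'$ independently and uniformly at random. By Chernoff's inequality, the following holds with positive probability. For all distinct colors $c,c'$ and all distinct $H,H'\in\cT$, at least $\theta^2|Z'|/10$ vertices of $Z'$ have a $c$-port in $H$ and a $c'$-port in $H'$. Here we use that the balancing in fact leaves each color absent from at most $\xi|Z'|+4K$ vertices of $Z'$, so at least half of them have both colors.

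Fix $H'\in\cT$. In any other hub $H\in\cT$, an even number of colors occur on an odd number of ports. Divide these colors into pairs. For each pair, interchange its two colors between $H$ and $H'$ at a suitable vertex of $Z'$. Each color is moved at most $K$ times, so a suitable vertex always remains. Afterwards every color has an even number of ports in each $H\ne H'$, and hence also in $H'$. This contradicts Lemma~\ref{lem:rewire}.
\end{proof}

Form a multigraph $J$ on $\{1,\dots,k,\infty\}$. For each edge of $G$ between distinct sets $Q_i$ and $Q_j$, it has an edge $ij$. For each $v\in Q_i$, it has $\df(v)$ edges from $i$ to $\infty$, which we regard as pendant edges at $v$.

\begin{CLA}\label{cl:J}
We have $e(J)<1.2k\Delta$.
\end{CLA}

\begin{proof}
Suppose not. From each class of parallel edges of $J$, set aside $\lceil\Delta/(10K)\rceil$ edges, or the whole class if it is smaller. At least $k\Delta$ edges remain. By Lemma~\ref{lem:trees}, they contain edge-disjoint trees $T_1,\dots,T_\Delta$ with a common vertex set $\cT$, where $|\cT|\ge2$. The \emph{connecting edges} are the edges of these trees, together with the edges set aside from the classes that the trees meet. A \emph{bundle} is a parallel class of connecting edges. There are at most $2K\Delta$ connecting edges, and at most $\xi\Delta$ at any vertex of $G$.

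If $\infty\notin\cT$, merge the hubs in $\cT$ and add the connecting edges to the merged hub. By \eqref{eq:nomerge}, there is a port coloring. If $\infty\in\cT$, take a port coloring of $G-e$, where $e$ is an edge inside the core of a hub in $\cT$. In either case, apply Lemma~\ref{lem:split}(ii), weighting each vertex by its number of connecting edges. In the second case, then color the two ports of $e$ and the pendant edges with missing colors.

At each vertex, call the colors on its basic ports and its connecting edges \emph{available}. Each color is available at the non-leaf ends of all but $10K\xi\Delta$ connecting edges. We will recolor the connecting edges properly with available colors, and put the remaining available colors on the basic ports.

For each color $c$, we need an even number of $c$-ports in every hub of $\cT$. This prescribes the parity of the number of connecting edges colored $c$ at each $i\in\cT\setminus\{\infty\}$. If $\infty\notin\cT$, these parities have an even sum. In both cases, some $T_c'\subseteq T_c$ has the prescribed degree parities.

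Consider the bundles that contain an odd number of edges outside $\bigcup_cT_c'$. Each basic hub has an even number of ports in total, so these bundles form a graph with even degree at every hub. Modify $T_1'$ modulo two by this graph. It now suffices to color each bundle so that prescribed colors, one for each $T_c'$ meeting it, occur an odd number of times and all other colors an even number of times. The size of each bundle has the right parity.

In each bundle, first use each prescribed color once. At least $\Delta/(10K)-1$ edges of the bundle are always uncolored, and at most $20K^2\xi\Delta$ are forbidden for the current color. So this can be done greedily. By Dirac's theorem, the remaining edges of each bundle can be divided into pairs of disjoint edges of $G$, as each meets at most $2\xi\Delta$ others. Give each pair a color that is still available at all its non-leaf ends; at most $8\xi\Delta$ colors are forbidden. We obtain a port coloring of $G$ for the basic hub system, contradicting Lemma~\ref{lem:rewire}.
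\end{proof}

Let $x_i$ be the total deficiency of $Q_i$ plus the number of edges leaving $Q_i$. Since $G$ is simple, $\Delta|Q_i|-x_i\le|Q_i|(|Q_i|-1)$, that is,
\[
|Q_i|\ge\Delta+1-\frac{x_i}{|Q_i|}.
\]
By Claims~\ref{cl:Z} and~\ref{cl:J},
\[
\sum_ix_i\le2e(J)+\Delta|Z|\le(2.4k+|Z|)\Delta=O(\Delta^{4/3}).
\]
Hence $|Q_i|\ge\Delta-O(\Delta^{1/3})$, and so $x_i/|Q_i|\le x_i/\Delta+o(1)$. Therefore
\[
n=|Z|+\sum_{i=1}^k|Q_i|\ge k(\Delta+1)-2.4k-o(1)=k(\Delta-2)+0.6k-o(1).
\]
As $k\ge4$ and $n$ is an integer, $n\ge k(\Delta-2)+3$. Claim~\ref{cl:total} now gives $\df(G)\le n-3$, a contradiction. This proves Theorem~\ref{thm:1}.\qed

\end{document}
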